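\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\Li}{{\rm Li}}
\newcommand{\lrar}{\longrightarrow}

\begin{document}

\title[Flat bundles on orthogonal Shimura varieties]{Relations between the Chern classes of flat bundles on orthogonal Shimura varieties}
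\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Chern classes, in the Chow groups, of flat bundles on a compact Shimura variety $X$ defined by a quadratic form of signature $(n,2)$ over any totally real field other than $\Q$. We show that for even $n$ the two half-spin bundles have the same Chern character, and that for $n\geq 3$ the second Chern class of every flat bundle is annihilated by $K_X^{n-2}$. The first relation gives summands of de Rham bundles which have non-abelian trace field and vanishing Chern classes. The second gives Hirzebruch proportionality for zero-cycles when $n=3$. These are special cases of a conjecture of Esnault and Harris. The general conjecture, and Esnault's conjecture on de Rham bundles, remain open.
\end{abstract}

\maketitle

\begin{center}\textsc{Contents}\end{center}

1. Introduction

2. Flat bundles on orthogonal Shimura varieties

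3. The tautological line bundle and special cycles

4. Main Theorems

5. Appendix: the Kuga--Satake family over an abelian field

6. References

\section{Introduction}

Suppose $X$ is a nonsingular complex projective variety and $E$ is a vector bundle on $X$ with a flat connection. The basic examples are the de Rham bundles
$$
\cH^i=R^i\pi_*\Omega^\bullet_{Y/X}
$$
of a smooth projective morphism $\pi:Y\lrar X$, and their flat direct summands.

The Chern classes of $E$ are zero in rational cohomology. By Reznikov \cite{Re}, those of degree at least two are zero in rational Deligne cohomology as well; see \cite{IS2} for canonical extensions. Esnault \cite{Es} conjectured that the Chern classes of each $\cH^i$ already vanish in $CH^*(X)_\Q$. Esnault and Harris \cite{EH} made the same conjecture for flat automorphic bundles on Shimura varieties. It says that Hirzebruch's proportionality principle holds in the Chow ring.

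Here is what is known in the Chow groups. The bundle $\cH^1$ was treated by Mumford \cite{Mu}, van der Geer \cite{vdG}, and Esnault and Viehweg \cite{EV}. Iyer and Simpson \cite{IS} proved the vanishing for the alternating sum of the $\cH^i$, with arbitrary degenerations allowed, and deduced it in each degree for families of surfaces. Maillot and R\"ossler \cite{MR1}, \cite{MR2} treated the eigenbundles of $\cH^1$ for the action of a number field which is \emph{abelian} over $\Q$. Langer \cite{La} obtained vanishing results for certain non-rigid flat bundles, and reduced the case of rank two and Zariski dense monodromy to a conjecture on Shimura varieties. On Shimura varieties the vanishing is known in continuous $\ell$-adic cohomology in the compact case \cite{EH}, and in the Chow ring in characteristic $p$ for Hodge type \cite{WZ}.

The results on de Rham bundles in this list all come from a Riemann--Roch formula, possibly equivariant for a finite group. Such a formula has cyclotomic coefficients, and this is the reason for the restriction to abelian fields. In this paper we obtain relations of a different origin, which need no such restriction.

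Let $F\neq\Q$ be a totally real number field. Let $V$ be a quadratic space over $F$ which has signature $(n,2)$ at one real embedding $\sigma_1$ and is positive definite at the others. A torsion-free arithmetic subgroup $\Gamma\subset\Spin(V)$ defines a nonsingular projective variety
$$
X=\Gamma\backslash D
$$
of dimension $n$, where $D$ is an open subset of a quadric $Q\subset\p^{n+1}$. When $n$ is even, the half-spin representations of $\Spin(n,2)$ give flat bundles $\cS^+$ and $\cS^-$ on $X$. They are summands of the weight one de Rham bundle of the Kuga--Satake family.

Our first result is

\begin{theorem}\label{th.spin}
Suppose $n\geq 2$ is even. Then, for any $F$ and $V$ as above,
$$
\ch(\cS^+)=\ch(\cS^-)\quad\mbox{in } CH^*(X)_\Q .
$$
\end{theorem}

The two half-spin representations are separated only over the discriminant extension of $F$. This extension is usually not abelian over $\Q$, even when $F$ is. For abelian $F$, Theorem \ref{th.spin} supplies the one relation at $\sigma_1$ which the argument of Maillot and R\"ossler leaves out.

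\begin{corollary}\label{co.abelian}
Suppose $F$ is abelian over $\Q$ and $n\geq 2$, with no condition on the discriminant of $V$. Then the flat bundle attached to any representation of $\Spin(n,2)$ has its Chern character in $CH^0(X)_\Q$. Moreover there is an injective ring homomorphism
$$
CH^*(Q)_\Q\lrar CH^*(X)_\Q
$$
taking the Chern classes of each $\Spin_{n+2}(\C)$-equivariant bundle on $Q$ to those of the corresponding bundle on $X$.
\end{corollary}

For odd $n$ this follows from the argument of Maillot and R\"ossler alone, and the new case is that of even $n$. In \S\ref{ss.example} we obtain in this way flat bundles of rank two on a surface, with $c_2=0$ in the Chow group, whose trace field is a non-Galois quartic field.

Our second result concerns all flat bundles and all fields $F$.

\begin{theorem}\label{th.c2}
Suppose $n\geq 3$. Then every flat bundle $E$ on $X$ satisfies
$$
c_2(E)\cdot K_X^{\,n-2}=0
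$$
in the integral Chow group $CH_0(X)$. In particular this holds for each de Rham bundle $\cH^i$ of any smooth projective family over $X$, and for each flat summand of $\cH^i$.
\end{theorem}

As an application we have

\begin{corollary}\label{co.prop}
If $n\geq3$, then in $CH_0(X)$
$$
2n^2\,c_2(X)\,c_1(X)^{n-2}=(n^2-n+2)\,c_1(X)^n .
$$
If $n=3$, the conjecture of Esnault and Harris holds for zero-cycles: a homogeneous polynomial of weight three in the Chern classes of automorphic bundles is zero in $CH_0(X)_\Q$ as soon as its degree is zero.
\end{corollary}

These results do not settle either conjecture. In particular, for general $F$ we do not prove that $c_2(E)$ itself vanishes in Theorem \ref{th.c2}.

Both theorems are proved by restriction to special subvarieties. Using Hecke correspondences, we write the tautological line bundle as a rational combination of special divisors of any prescribed type. On a special divisor, Clifford multiplication by the normal vector identifies the two half-spin bundles together with their Hodge filtrations, and this gives Theorem \ref{th.spin}. Iterating, we write $K_X^{n-2}$ as a combination of \emph{products of two curves} (Corollary \ref{co.curves}). On such a product the Chern character of $E$ is trivial, and this gives Theorem \ref{th.c2}.

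The averaging of cycle classes over Hecke translates in cohomology is due to Venkataramana \cite{Ve}. The passage to rational equivalence through the vanishing of $H^1$, one codimension at a time, is as in Yuan, Zhang and Zhang \cite{YZZ}. We include short proofs of the statements we need. The Appendix recalls the argument of Maillot and R\"ossler, which is needed for Corollary \ref{co.abelian} but not for the two theorems.

\section{Flat bundles on orthogonal Shimura varieties}

\subsection{The varieties}

Keep the notations $F,V,\sigma_1$, with $n\geq 1$, and write $(\,,)$ for the bilinear form. For an embedding $\sigma$ of $F$ put $V_\sigma=V\otimes_{F,\sigma}\C$. Let $G=\Res_{F/\Q}\Spin(V)$, so that
$$
G_\C=\prod_\sigma\Spin(V_\sigma).
$$
The group $G(\R)$ is connected and contains $G(\Q)$ as a dense subgroup.

Let $Q\subset\p(V_{\sigma_1})$ be the quadric of isotropic lines. The open subset defined by $(z,\bar z)<0$ has two connected components, which are exchanged by complex conjugation. Let $D$ be one of them. It is a hermitian symmetric domain on which $G(\R)$ acts transitively with compact stabilizers. Since $F\neq\Q$, the space $V$ is anisotropic. Hence, for a torsion-free arithmetic subgroup $\Gamma\subset G(\Q)$, the quotient $X=\Gamma\backslash D$ is a nonsingular projective variety with fundamental group $\Gamma$. We identify holomorphic and algebraic bundles on $X$.

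Denote by $\cV_\sigma$ the flat bundle with monodromy $V_\sigma$, and put $\cV=\cV_{\sigma_1}$. The tautological isotropic line descends to an ample line bundle $\cL\subset\cV$. Put
$$
\lambda=c_1(\cL).
$$
We have $T_X=\cL^{-1}\otimes(\cL^\perp/\cL)$. Therefore $K_X=n\lambda$, and
\begin{equation}\label{eq.tangent}
[T_X]=[\cV\otimes\cL^{-1}]-[\cO_X]-[\cL^{-2}]\quad\mbox{in }K_0(X).
\end{equation}

\subsection{Chern character of automorphic bundles}\label{ss.char}

An \emph{automorphic bundle} is obtained from a $G_\C$-equivariant bundle on $Q$ by restricting to $D$ and dividing by $\Gamma$. Such bundles correspond to representations of the parabolic subgroup $P\subset G_\C$ fixing a point of $Q$. Representations of $G_\C$ give flat bundles.

Put $m=\lfloor n/2\rfloor+1$. Let $\pm x_{\sigma,1},\dots,\pm x_{\sigma,m}$ be the nonzero weights of $V_\sigma$ for a maximal torus of $P$. We write $x_j=x_{\sigma_1,j}$, and take $x_1$ to be the weight of the line fixed by $P$. Let $R_\sigma\subset\Q[x_{\sigma,1},\dots,x_{\sigma,m}]$ be the ring of invariants of the Weyl group of $\Spin(V_\sigma)$. It is generated by the power sums
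$$
p_{\sigma,k}=\sum_j x_{\sigma,j}^{2k}\qquad(k\geq1),
$$
together with $e_\sigma=\prod_jx_{\sigma,j}$ if $n$ is even. Let $R'\subset\Q[x_1,\dots,x_m]$ be the ring of invariants of the stabilizer of $x_1$ in the Weyl group.

The characteristic classes of the principal bundle for the Levi quotient of $P$ define a graded ring homomorphism \cite{EG}
$$
c:R'\otimes\bigotimes_{\sigma\neq\sigma_1}R_\sigma\lrar CH^*(X)_\Q .
$$
The automorphic bundle attached to a representation with weights $\mu$ has Chern character $c(\sum_\mu e^\mu)$. In particular
$$
c(x_1)=\lambda,\qquad c(p_{\sigma,1})=\ch_2(\cV_\sigma)=-c_2(\cV_\sigma).
$$
On $Q$, the same construction gives Borel's presentation
\begin{equation}\label{eq.borel}
CH^*(Q)_\Q=R'/R_{\sigma_1}^{>0}R' .
\end{equation}

\subsection{Superrigidity}

We say that $V$ is \emph{of product type} if $n=2$ and $\det V$ is a square in $F$. If $n\geq2$ and $V$ is not of product type, then $G$ is simply connected, almost simple over $\Q$, and of real rank two. Margulis' superrigidity theorem \cite[Chapter VIII, Theorem B]{Ma} then gives the following.

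\begin{theorem}[Margulis]\label{th.margulis}
Suppose $n\geq2$ and $V$ is not of product type. Every homomorphism $\Gamma\to GL_r(\C)$ agrees, on a subgroup of finite index, with an algebraic representation of $G_\C$.
\end{theorem}

\begin{corollary}\label{co.pic}
Under the same hypothesis $H^1(X,\Q)=0$. The cycle map $CH^1(X)_\Q\to H^2(X,\Q)$ is injective, and $CH_0(X)$ is torsion-free.
\end{corollary}

\begin{proof}
The group $G_\C$ has no nontrivial characters, so every character of $\Gamma$ has finite order. Thus $H^1(X,\Q)=0$, and the Picard and Albanese varieties of $X$ are zero. The last assertion follows from Roitman's theorem \cite{Ro}, by which the torsion of $CH_0(X)$ injects into the Albanese variety.
\end{proof}

In the excluded case we can compute directly.

\begin{lemma}\label{le.product}
Suppose $V$ is of product type. Then $X$ has a finite \'etale covering which is a product of two curves. If the monodromy of a flat bundle $E$ agrees with an algebraic representation of $G_\C$ on a subgroup $\Gamma'$ of finite index, then $\ch(E)\in CH^0(X)_\Q$.
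\end{lemma}

\begin{proof}
The even Clifford algebra of $V$ is $B\times B$ for a quaternion algebra $B$ over $F$. Hence $G=G_1\times G_2$, with $G_i=\Res_{F/\Q}SL_1(B)$. This group acts factorwise on $Q=\p^1\times\p^1$, and $D$ is a product of two half-planes. Put $\Gamma_i=\Gamma'\cap G_i(\Q)$. The subgroup $\Gamma_1\times\Gamma_2$ has finite index in $\Gamma$, and defines a covering $C_1\times C_2\to X$.

A representation of $G_\C$ is a sum of exterior tensor products of representations of the $G_{i,\C}$. These have trivial determinant, since the $G_i$ are semisimple. So the pullback of $E$ is a sum of bundles $E_1\boxtimes E_2$ with $\det E_i\cong\cO_{C_i}$. As $C_i$ is a curve, $\ch(E_i)$ is equal to the rank of $E_i$. We conclude by the injectivity of finite \'etale pullback on rational Chow groups.
\end{proof}

\subsection{Special subvarieties}

\begin{definition}
A subspace $W\subset V$ of dimension $k+2\geq 3$ is \emph{admissible} if $W^\perp$ is positive definite at every real embedding of $F$.
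\end{definition}

An admissible $W$ satisfies the same hypotheses as $V$, with $k$ in place of $n$. Put
$$
G_W=\Res_{F/\Q}\Spin(W)\subset G,\qquad D_W=D\cap\p(W_{\sigma_1}),
$$
$$
\Gamma_W=\Gamma\cap G_W(\Q),\qquad X_W=\Gamma_W\backslash D_W .
$$
There is a finite unramified morphism $i_W:X_W\to X$, and $i_W^*\cL$ is the tautological line bundle of $X_W$. We write $[X_W]=i_{W*}(1)\in CH^{n-k}(X)$. For $g\in G(\Q)$, the subspace $gW$ is admissible and isometric to $W$, and $D_{gW}=gD_W$.

\section{The tautological line bundle and special cycles}

\subsection{Hecke translates of a special divisor}

The next lemma is a case of the averaging principle of \cite{Ve}.

\begin{lemma}\label{le.average}
Suppose $n\geq 2$ and $W\subset V$ is an admissible hyperplane. In $H^2(X,\Q)$, the class $\lambda$ is a rational linear combination of the classes $[X_{gW}]$, $g\in G(\Q)$.
\end{lemma}

\begin{proof}
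Let $\omega$ be the $G(\R)$-invariant K\"ahler form representing $\lambda$. Identify $H^2(X,\R)$ with the space of harmonic forms, equipped with the $L^2$ inner product. Let $M$ be the real span of the $[X_{gW}]$. All the classes involved are rational, so it is enough to show that $\omega\in M$.

For $g\in G(\Q)$, the identity and $g$ induce two finite \'etale maps
$$
p,q:(\Gamma\cap g^{-1}\Gamma g)\backslash D\lrar X .
$$
Both are local isometries, so they have the same degree $N$. Consider the operator $T_g=N^{-1}p_*q^*$ on harmonic forms. Its adjoint is $T_{g^{-1}}$, and
$$
\|q^*\eta-p^*\eta\|^2=2N\bigl(\|\eta\|^2-\langle T_g\eta,\eta\rangle\bigr).
$$
Hence $T_g\eta=\eta$ if and only if the lift of $\eta$ to $D$ is invariant under $g$. By the density of $G(\Q)$, the forms fixed by all the $T_g$ are exactly the $G(\R)$-invariant ones.

The inverse image in $D$ of the support of $[X_{hW}]$ is the union of the $\gamma hD_W$, for $\gamma\in\Gamma$. So $T_g[X_{hW}]$ is a linear combination of classes $[X_{g^{-1}\gamma hW}]$. Thus $M$ is stable under every $T_g$ and under its adjoint, and the orthogonal projection onto $M$ commutes with the $T_g$. It follows that the projection $\eta\in M$ of $\omega$ is $G(\R)$-invariant. It is nonzero, because
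$$
\langle\omega,[X_W]\rangle=\frac1{(n-1)!}\int_{X_W}\omega^{n-1}>0 .
$$

The isotropy representation of $D$ is that of $SO(2)\times SO(n)$ on $\R^2\otimes\R^n$. If $n\geq3$, the invariant $2$-forms are the multiples of $\omega$, and we are done.

If $n=2$, then $D$ is a product of two half-planes and $\omega=\omega_1+\omega_2$ accordingly. The invariant $2$-forms are spanned by $\omega$ and by the primitive form $\omega'=\omega_1-\omega_2$. The reflection in $gW$ exchanges the two factors and fixes $D_{gW}$ pointwise, so $\omega'$ restricts to zero on $D_{gW}$. Since $*\omega'=-\omega'$, this means that $\omega'$ is orthogonal to $M$. Hence $\eta$ is again a multiple of $\omega$.
\end{proof}

Together with Corollary \ref{co.pic}, this gives

\begin{corollary}\label{co.divisor}
Suppose $n\geq 2$, $V$ is not of product type, and $W$ is an admissible hyperplane. There are finitely many $g_i\in G(\Q)$ and $a_i\in\Q$ such that
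$$
\lambda=\sum_ia_i[X_{g_iW}]\quad\mbox{in }CH^1(X)_\Q .
$$
\end{corollary}

\subsection{Powers of the tautological class}

It is important in the following statement that the isometry class of the subspace can be prescribed.

\begin{proposition}\label{pr.powers}
Suppose $U\subset V$ is admissible of dimension $k+2$, with $k\geq2$. In $CH^{n-k}(X)_\Q$, the class $\lambda^{n-k}$ is a rational linear combination of the $[X_{gU}]$, $g\in G(\Q)$.
\end{proposition}

\begin{proof}
We use induction on $n-k$, the case $n=k$ being trivial. If $n>k$, then $n\geq3$. Choose a nonzero $v\in U^\perp$, and let $W=v^\perp$. This is an admissible hyperplane containing $U$. Apply Corollary \ref{co.divisor} and put $W_i=g_iW$. By the projection formula,
$$
\lambda^{n-k}=\sum_ia_i\,i_{W_i*}\bigl((i_{W_i}^*\lambda)^{n-1-k}\bigr).
$$
The induction hypothesis applies to $g_iU\subset W_i$. It expresses $(i_{W_i}^*\lambda)^{n-1-k}$, on $X_{W_i}$, in terms of the $X_{hg_iU}$ with $h\in G_{W_i}(\Q)$. Pushing forward to $X$ gives the result.
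\end{proof}

\subsection{Products of curves}

\begin{lemma}\label{le.split}
If $n\geq3$, then $V$ contains an admissible subspace of product type.
\end{lemma}

\begin{proof}
In an orthogonal basis of $V$, two vectors are negative at $\sigma_1$ and the others are totally positive. Let $V'$ be spanned by these two vectors and three of the others. It is admissible, and its determinant $d$ is totally positive.

The form $V'\perp\langle-d\rangle$ has dimension six and is indefinite at every real place. It is therefore isotropic, by the Hasse--Minkowski theorem. Since $V'$ is anisotropic, there is $v\in V'$ with $(v,v)=d$. The orthogonal complement of $v$ in $V'$ is admissible, has dimension four, and has square determinant.
\end{proof}

\begin{corollary}\label{co.curves}
Suppose $n\geq3$. There are admissible subspaces $U_i$ of product type and $b_i\in\Q$ such that
$$
K_X^{\,n-2}=\sum_ib_i[X_{U_i}]\quad\mbox{in }CH^{n-2}(X)_\Q .
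$$
In particular $K_X^{n-2}$ is a rational combination of images of products of two curves.
\end{corollary}

\begin{proof}
Apply Proposition \ref{pr.powers} to the subspace given by Lemma \ref{le.split}. Its translates are isometric to it, hence of product type. The last assertion follows from Lemma \ref{le.product}.
\end{proof}

\section{Main Theorems}

\subsection{The half-spin bundles}

Suppose $n\geq 2$ is even. Let $S=S^+\oplus S^-$ be the spinor module of $V_{\sigma_1}$. Clifford multiplication $V_{\sigma_1}\otimes S^\pm\to S^\mp$ is equivariant under $\Spin(V_{\sigma_1})$ and satisfies $uv+vu=2(u,v)$. Restricting it to $\cL\subset\cV$, we obtain morphisms
$$
\cS^\pm\lrar\cS^\mp\otimes\cL^{-1}.
$$
They have constant rank, by homogeneity. Let $\cA^\pm\subset\cS^\pm$ be their kernels.

\begin{lemma}\label{le.factor}
We have
$$
\ch(\cS^+)-\ch(\cS^-)=(1-e^{-\lambda})\bigl(\ch(\cA^+)-\ch(\cA^-)\bigr).
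$$
\end{lemma}

\begin{proof}
Let $z$ be a nonzero isotropic vector, and choose $z'$ with $2(z,z')=1$. As operators on $S$, we have $z^2=0$ and $zz'+z'z=1$. Hence the kernel of $z$ is equal to its image. This gives exact sequences
$$
0\lrar\cA^\pm\lrar\cS^\pm\lrar\cA^\mp\otimes\cL^{-1}\lrar0 ,
$$
and the formula is the difference of the two resulting identities.
\end{proof}

\begin{lemma}\label{le.clifford}
For any admissible hyperplane $W$, we have $i_W^*\cA^+\cong i_W^*\cA^-$.
\end{lemma}

\begin{proof}
Let $v$ span $W^\perp$. It is fixed by $\Gamma_W$ and is not isotropic. So Clifford multiplication by $v$ is an isomorphism $i_W^*\cS^+\to i_W^*\cS^-$. At a point $[z]$ of $D_W$ we have $(v,z)=0$, that is $vz=-zv$. Thus the isomorphism carries the kernel of $z$ in $S^+$ onto the kernel of $z$ in $S^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.spin}]
If $V$ is of product type, use Lemma \ref{le.product}. Otherwise put $\alpha=\ch(\cA^+)-\ch(\cA^-)$, and choose an admissible hyperplane $W$. Corollary \ref{co.divisor} and Lemma \ref{le.clifford} give
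$$
\lambda\cdot\alpha=\sum_ia_i\,i_{g_iW*}\bigl(i_{g_iW}^*\alpha\bigr)=0 .
$$
Since $1-e^{-\lambda}$ is divisible by $\lambda$, the theorem follows from Lemma \ref{le.factor}.
\end{proof}

\begin{corollary}\label{co.euler}
For even $n\geq 2$ and any $F$, the Euler class $c(e_{\sigma_1})$ of $\cV$ is zero in $CH^{m}(X)_\Q$.
\end{corollary}

\begin{proof}
Up to sign, the difference of the characters of $S^+$ and $S^-$ is $\prod_j(e^{x_j/2}-e^{-x_j/2})$. Its term of degree $m$ is $e_{\sigma_1}$.
\end{proof}

\subsection{Abelian base fields}

\begin{proof}[Proof of Corollary \ref{co.abelian}]
Let $\cS$ be the flat bundle attached to the full spinor module of $V_{\sigma_1}$. For either parity of $n$, the character of this module is $\prod_j2\cosh(x_j/2)$. By Proposition \ref{pr.MR} we have $\ch(\cS)=2^m$. Write
$$
\log\cosh(x/2)=\sum_{k\geq1}\beta_kx^{2k}.
$$
Each $\beta_k$ is a nonzero multiple of the Bernoulli number $B_{2k}$, and so is nonzero. Taking the logarithm of $2^{-m}\ch(\cS)$, we get $c(p_{\sigma_1,k})=0$ for all $k\geq1$.

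By this and Corollary \ref{co.euler}, the homomorphism $c$ vanishes on all the generators of $R_{\sigma_1}^{>0}$. This is the first assertion. By \eqref{eq.borel}, $c$ now induces a homomorphism $CH^*(Q)_\Q\to CH^*(X)_\Q$ compatible with Chern classes. By Poincar\'e duality, a nonzero ideal of $CH^*(Q)_\Q$ contains $x_1^n$. But $c(x_1^n)=\lambda^n$ has positive degree, so the homomorphism is injective.
\end{proof}

\subsection{An example of rank two}\label{ss.example}

Take $F=\Q(\sqrt2)$, with $\sigma_1(\sqrt2)>0$, and
$$
V=\bigl\langle 1,\ 1,\ -\sqrt2,\ -\sqrt2\,(3+\sqrt2)\bigr\rangle .
$$
The signatures are $(2,2)$ and $(4,0)$, and the determinant is $3+\sqrt2$ modulo squares. The even Clifford algebra is a quaternion algebra $B'$ over
$$
F'=\Q\Bigl(\sqrt{3+\sqrt2}\Bigr),
$$
and $G=\Res_{F'/\Q}SL_1(B')$. The quartic field $F'$ is not Galois over $\Q$, because $(3+\sqrt2)(3-\sqrt2)=7$ is not a square in $F$.

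The bundles $\cS^\pm$ on the surface $X$ have rank two. They correspond to the two embeddings of $F'$ above $\sigma_1$. By Borel's density theorem, a subgroup of finite index in $\Gamma$ is Zariski dense in $G_\C=SL_2(\C)^4$. So no two embeddings of $F'$ agree on all of its reduced traces, and these traces generate $F'$. Thus the trace field of $\cS^\pm$ is isomorphic to $F'$, on $X$ and on every connected finite \'etale covering of $X$.

Corollaries \ref{co.abelian} and \ref{co.pic} give
$$
c_2(\cS^+)=c_2(\cS^-)=0\quad\mbox{in }CH_0(X).
$$

\subsection{The second Chern class}

\begin{proof}[Proof of Theorem \ref{th.c2}]
Let $U\subset V$ be admissible and of product type. By Theorem \ref{th.margulis} applied to $X$, the monodromy of $i_U^*E$ agrees with an algebraic representation of $G_{U,\C}$ on a subgroup of finite index in $\Gamma_U$. Hence $c_2(i_U^*E)=0$ in $CH^2(X_U)_\Q$, by Lemma \ref{le.product}. Corollary \ref{co.curves} and the projection formula now give
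$$
c_2(E)\cdot K_X^{\,n-2}=\sum_ib_i\,i_{U_i*}\,c_2(i_{U_i}^*E)=0
$$
in $CH_0(X)_\Q$. Finally, $CH_0(X)$ is torsion-free by Corollary \ref{co.pic}.
\end{proof}

\subsection{Proportionality for zero-cycles}

\begin{proof}[Proof of Corollary \ref{co.prop}]
Since $\det\cV$ is trivial, \eqref{eq.tangent} gives
$$
c_1(X)=-n\lambda,\qquad c_2(X)=c_2(\cV)+\frac{n^2-n+2}{2}\,\lambda^2 .
$$
The first assertion follows from Theorem \ref{th.c2} applied to $\cV$.

Suppose $n=3$. Then $R'=\Q[x_1,x_2^2]=\Q[x_1,p_{\sigma_1,1}]$, and each $R_\sigma$ is generated by $p_{\sigma,1}$ and $p_{\sigma,2}$, of degrees two and four. The image of $c$ in $CH^3(X)_\Q$ is therefore spanned by $\lambda^3$ and the classes $\lambda\cdot c_2(\cV_\sigma)$. The latter vanish by Theorem \ref{th.c2}, and $\lambda^3$ has nonzero degree.
\end{proof}

For example, when $n=3$ we obtain in $CH_0(X)$
$$
c_1(X)^3=-27\lambda^3,\qquad c_1(X)c_2(X)=-12\lambda^3,\qquad c_3(X)=-2\lambda^3 .
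$$

\begin{remark}
The conjecture of Esnault and Harris for $X$ asks that all the $c(p_{\sigma,k})$ and $c(e_\sigma)$ vanish. Two kinds of classes are left undecided here. They are the $c(p_{\sigma,k})$ when $F$ is not abelian, and the $c(e_\sigma)$ for $\sigma\neq\sigma_1$.
\end{remark}

\section{Appendix: the Kuga--Satake family over an abelian field}

The following proposition is the argument of Maillot and R\"ossler \cite{MR1}, \cite{MR2}, applied to Deligne's form \cite[2.3]{De} of the Kuga--Satake construction. We give the proof for completeness.

\begin{proposition}\label{pr.MR}
Suppose $F$ is abelian over $\Q$. For every $\sigma$, the flat bundle attached to the full spinor module of $V_\sigma$ has its Chern character in $CH^0(X)_\Q$.
\end{proposition}

Choose $N\geq3$ such that $F\subset K=\Q(\zeta)$, where $\zeta$ is a primitive $N$-th root of unity. Let $C^+(V)$ be the even Clifford algebra, and put $H=C^+(V)\otimes_FK$. The group $G$ acts on $H$ by left multiplication.

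\begin{lemma}
There is an abelian scheme $\pi:A\to X$, with an action of $\Z[\zeta]$, whose first rational homology is the local system $H$.
\end{lemma}

\begin{proof}
A point $[z]\in D$ determines an oriented negative plane in $V\otimes_{F,\sigma_1}\R$. The product $j_z$ of the vectors of an oriented orthonormal basis belongs to $\Spin(n,2)$ and satisfies $j_z^2=-1$. Its eigenspaces are the kernels of multiplication by $z$ and by $\bar z$.

Decompose $H_\R=\bigoplus_wH_w$ according to the complex places of $K$. Define a complex structure $J_z$ as $j_z$ on $H_w$ if $w$ lies above $\sigma_1$, and as a fixed square root of $-1$ in $K_w$ otherwise. With the appropriate orientation, the Hodge filtration on the first kind of summand is the kernel of $z$. On the second kind it is constant. So it varies holomorphically.

Let $T$ be the torus of elements of $K^\times$ with $t\bar t=1$. Then $J_z$ is given by an element of $(G\times T)(\R)$, and conjugation by this element is a Cartan involution. By \cite[1.1.15]{De}, there is a $(G\times T)$-invariant alternating form on $H_\R$ which polarizes $J_z$. The space of invariant alternating forms is defined over $\Q$ and positivity is an open condition, so we may take the form to be rational. By homogeneity it polarizes $J_z$ for every point of $D$. Any lattice in $H$ stable under $\Gamma$ and $\Z[\zeta]$ now defines $A$.
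\end{proof}

The same construction works for any $F$, with $K$ replaced by a CM extension of $F$. This is the family referred to in the Introduction.

\begin{proof}[Proof of Proposition \ref{pr.MR}]
Decompose the weight one de Rham bundle of $A$ as $\cH^1=\bigoplus_a\cH_a$, for $a\in(\Z/N)^\times$, where $\zeta$ acts on $\cH_a$ by $e^{2\pi ia/N}$. Let $\tau_a$ be the corresponding embedding of $K$, and $\sigma$ its restriction to $F$. Then $\cH_a$ is the flat bundle attached to the dual of $C^+(V_\sigma)$. This representation is self-dual, and is a direct sum of copies of the full spinor module.

It therefore suffices to show that $u_a=\ch_k(\cH_a)$ vanishes for each $k\geq1$. For odd $k$ this follows from self-duality. Suppose $k$ is even, and note that $u_a=u_{-a}$ because $F$ is totally real.

Let $\xi\neq1$ be a power of $\zeta$. Its fixed scheme in $A$ is finite \'etale over $X$, of some degree $\nu$, and the conormal bundle is the restriction of $\Omega^1_{A/X}$. Apply the Lefschetz--Riemann--Roch formula \cite{BFQ} to $\sum_p(-1)^p\Omega^p_{A/X}$. On the fixed scheme, this class cancels the denominator of the formula. Using $\cH^i=\bigwedge^i\cH^1$, we obtain in $CH^*(X)_\C$
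$$
\prod_a\prod_j\bigl(1-\tau_a(\xi)e^{y_{a,j}}\bigr)=\nu ,
$$
where the $y_{a,j}$ are the Chern roots of $\cH_a$. For $t\neq1$ we have
$$
\log\frac{1-te^y}{1-t}=-\sum_{r\geq1}\Li_{1-r}(t)\frac{y^r}{r!},\qquad
\Li_{1-r}(t)=\Bigl(t\frac d{dt}\Bigr)^{r-1}\frac t{1-t}.
$$
Hence
\begin{equation}\label{eq.li}
\sum_a\Li_{1-k}(\tau_a(\xi))\,u_a=0 .
\end{equation}

Let $\chi$ be an even character of $(\Z/N)^\times$. Let $f$ be its conductor if $\chi\neq1$, and a prime factor of $N$ if $\chi=1$. Take $\xi=\zeta^{bN/f}$ in \eqref{eq.li}, multiply by $\chi(b)$, and sum over $b\in(\Z/f)^\times$. The result is
$$
\Bigl(\sum_b\chi(b)\,\Li_{1-k}(e^{2\pi ib/f})\Bigr)\cdot\sum_a\bar\chi(a)u_a=0 .
$$
If $\chi\neq1$, the first factor is the Gauss sum of $\chi$ times $L(1-k,\bar\chi)$. If $\chi=1$, it is $-(f^k-1)B_k/k$. In both cases it is nonzero, since $k$ and $\chi$ are even. So all the Fourier coefficients of the even function $a\mapsto u_a$ vanish, and $u_a=0$.
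\end{proof}

\end{document}
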